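\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
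\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tate}{\operatorname{Tate}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Coincidences of Division Fields and Invariant Factors]{Coincidences of Division Fields and Invariant Factors of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\QQ$. We prove that $\QQ(E[n])\subseteq\QQ(E[m])$ is possible only when $n$ divides $\lcm(m,24)$, and that the constant $24$ is optimal. Over a number field of degree $d$, we prove that such an inclusion forces every prime power dividing $n$ but not $m$ to be less than $65(2d)^6$.

The first result settles a conjecture of Milner and Shotton on coincidences of division fields. We deduce from it their conjecture on the density of primes at which the reduction of $E$ has a prescribed first invariant factor.
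\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec:results}

In this paper we determine how far the level of a division field of an elliptic curve can be recovered from the field (Theorems \ref{thm:Q} and \ref{thm:K}). We then decide when an integer has positive expected density as the first invariant factor of the reductions of the curve (Theorem \ref{thm:density}).

The following notation is used throughout. We write $E$ for an elliptic curve over a number field $K$ of degree $d$, and $\Delta$ for the discriminant of a Weierstrass model. Complex multiplication is allowed. For a prime $\ell$, the $\ell$-adic representation of $E$ is $\rho_\ell\colon\Gal(\ol K/K)\to\GL_2(\ZZ_\ell)$, its determinant is the cyclotomic character $\chi_\ell$, and its image modulo $\ell$ is $\ol G_\ell$. The kernel of reduction modulo $\ell^k$ in $\GL_2(\ZZ_\ell)$ is $\Gamma(\ell^k)$. For a prime $p$, we write $K^{(p)}$ for the field generated by all torsion points of $E$ of order prime to $p$, and $v$ for the valuation of $\ol\QQ_p$ with $v(p)=1$. Subgroups of profinite groups, commutator subgroups included, are taken to be closed.

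A \emph{coincidence} is an equality $K(E[m])=K(E[n])$ with $m\neq n$. An inclusion $K(E[n])\subseteq K(E[m])$ with $n\nmid m$ is the same as a coincidence between the levels $m$ and $\lcm(m,n)$. Our main result says exactly which prime powers can take part in a coincidence over $\QQ$.

\begin{theorem}\label{thm:Q}
Let $E$ be an elliptic curve over $\QQ$, and let $m$ and $n$ be positive integers. If $\QQ(E[n])\subseteq\QQ(E[m])$, then
\[n\mid\lcm(m,24).\]
In particular, $\QQ(E[m])=\QQ(E[n])$ implies $\lcm(m,24)=\lcm(n,24)$. The statement is false if $24$ is replaced by an integer that is not a multiple of $24$.
\end{theorem}

Over a general number field we obtain a bound that depends on the degree alone.

\begin{theorem}\label{thm:K}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$. If $K(E[n])\subseteq K(E[m])$, then every prime power that divides $n$ but not $m$ is less than $65(2d)^6$.
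\end{theorem}

Section \ref{sec:powers} treats the prime powers $p^k$ with $k\geq2$ by a local argument. For $9$ and $16$, it plays the wild ramification forced by the valuations of torsion points against the size of the available Galois groups. The case $k=1$ is global and occupies Sections \ref{sec:cusp} and \ref{sec:primes}.

In Section \ref{sec:application} we turn to the constants
\[\Ccal_{E,j}=\sum_{k\geq1}\frac{\mu(k)}{[\QQ(E[jk]):\QQ]},\]
where $\mu$ is the M\"obius function. Under the generalized Riemann hypothesis (GRH), $\Ccal_{E,j}$ is the density of the primes $\ell$ for which $E(\FF_\ell)\cong\ZZ/j\ZZ\times\ZZ/j'\ZZ$ for some multiple $j'$ of $j$.

\begin{theorem}\label{thm:density}
Let $E$ be an elliptic curve over $\QQ$ and let $j\geq1$. Then $\Ccal_{E,j}=0$ if and only if $\QQ(E[j])=\QQ(E[2j])$ or $\QQ(E[j])=\QQ(E[3j])$. The first equality requires $8\nmid j$ and the second requires $3\nmid j$. In particular, $\Ccal_{E,j}>0$ for every $E$ when $24\mid j$.
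\end{theorem}

Theorems \ref{thm:Q} and \ref{thm:density} prove Conjectures 4.2 and 2.6 of Milner and Shotton \cite{MS}. The closest earlier results are those of Daniels and Lozano-Robledo \cite{DLR}, who treat prime power levels, and of Yvon \cite{Yvon}, whose restrictions on the primes involved depend on the conductor of $E$ and the discriminant of $K$. All three theorems are unconditional, and their proofs do not need an answer to Serre's uniformity question.

\tableofcontents

\section{Previous Work and Motivation}\label{sec:previous}

Two strands of earlier work lead to our results. One concerns the coincidences themselves, and the other the groups $E(\FF_\ell)$.

For cyclotomic fields, $\QQ(\zeta_n)\subseteq\QQ(\zeta_m)$ holds exactly when $n\mid\lcm(m,2)$. Elliptic curves allow more. Answering a question of Stevenhagen, Rouse and Zureick-Brown \cite{RZB} found that $\QQ(E[2])=\QQ(E[4])$ can occur, and Brau and Jones \cite{BJ} studied the curves with $\QQ(E[2])\subseteq\QQ(E[3])$. Daniels and Lozano-Robledo \cite{DLR} posed the general problem. They proved that $(2,3)$ and $(2,4)$ are the only pairs of prime powers giving a coincidence over $\QQ$, and they suggested a short list of pairs in general. They also observed that what was known about Galois images did not rule out even the pair $(6,9)$.

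Yvon \cite{Yvon} studied the problem over number fields through ramification. She proved that a prime $p$ at which the two levels of a coincidence differ divides $2\operatorname{disc}(K)N(\mathfrak f_E)$, where $\mathfrak f_E$ is the conductor. If $p$ is unramified in $K$ and does not divide one level, she bounded its exponent in the other by $4$, $2$, or $1$, according as $p=2$, $p=3$, or $p\geq5$. Daniels and Rouse \cite{DR} considered coincidences up to roots of unity.

Milner and Shotton \cite{MS} showed that the list suggested in \cite{DLR} is incomplete. They built new families of coincidences from the abelian division fields classified in \cite{GJLR}, and they proposed the following replacement.

\begin{conjecture}[{\cite[Conjecture 4.2]{MS}}]\label{conj:A}
If $E/\QQ$ has no complex multiplication and $p\geq5$ is prime, then $\QQ(E[j])\neq\QQ(E[pj])$ for all $j\geq1$.
\end{conjecture}

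Their motivation came from the second strand. Serre's work on the cyclicity of $E(\FF_\ell)$ concerns $\Ccal_{E,1}$, which vanishes only if $\QQ(E[2])=\QQ$. Cojocaru \cite{Coj} showed under GRH that $\Ccal_{E,j}$ is the density described above for every $j$. Kim \cite{Kim} proved that $\Ccal_{E,j}>0$ if $\QQ(E[2])\neq\QQ$ and $j$ is prime to the level of the adelic image. Milner and Shotton weakened the coprimality hypothesis and predicted the complete answer.

\begin{conjecture}[{\cite[Conjecture 2.6]{MS}}]\label{conj:B}
If $E/\QQ$ has no complex multiplication and $\Ccal_{E,j}=0$, then $\QQ(E[j])=\QQ(E[pj])$ for some prime $p$.
\end{conjecture}

They verified both conjectures for all curves of conductor at most $500000$. Theorem \ref{thm:Q} implies Conjecture \ref{conj:A} and also bounds the exponents of $2$ and $3$; for instance, it excludes the pair $(6,9)$. Theorem \ref{thm:density} implies Conjecture \ref{conj:B}.

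\section{Background on Galois Images and Inertia}\label{sec:background}

We recall Dickson's classification from \cite[\S2]{Serre}. Let $\ell$ be an odd prime and let $G\subseteq\GL_2(\FF_\ell)$. If $\ell$ divides $|G|$, then $G$ stabilizes a line or contains $\SL_2(\FF_\ell)$. Otherwise $G$ lies in the normalizer of a Cartan subgroup $C$, or it is \emph{exceptional}, meaning that its image in $\PGL_2(\FF_\ell)$ is $A_4$, $S_4$, or $A_5$. The elements of the normalizer outside $C$ have trace zero. Hence, if an element $g$ of the normalizer has eigenvalues in $\FF_\ell$ whose ratio has order at least $3$, then $g\in C$ and $C$ is split.

We will need two global results.

\begin{theorem}\label{thm:known}
Let $E$ be an elliptic curve over $\QQ$.
\begin{enumerate}[\upshape(a)]
\item \textup{(Mazur \cite{Mazur}, Kenku \cite{Kenku}.)} The degree of a cyclic isogeny of $E$ defined over $\QQ$ is at most $19$ or is one of $21,25,27,37,43,67,163$.
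\item \textup{(\cite{BPR} for $\ell\neq13$, \cite{BDMTV} for $\ell=13$.)} If $E$ has no complex multiplication and $\ell\geq11$, then $\ol G_\ell$ does not lie in the normalizer of a split Cartan subgroup.
\end{enumerate}
\end{theorem}

Now fix a prime $\gp$ of $K$ above $p$, with inertia group $I$. Let $L$ be the smallest extension of $K_\gp^{\mathrm{ur}}$ over which $E$ is semistable, and put $e=[L:K_\gp^{\mathrm{ur}}]$. When $K=\QQ$ and several primes are in play, we write $e_p$ for $e$. Let $I_L\subseteq I$ be the absolute Galois group of $L$, and let $W_L$ be its wild inertia subgroup. The following facts are in \cite[\S2]{ST} and \cite[\S\S1.11, 1.12, 5.6]{Serre}.

\begin{itemize}
\item[(I1)] Suppose that the reduction is potentially good. For every $\ell\neq p$, the kernel of $\rho_\ell|_I$ is $I_L$ and the image lies in $\SL_2(\ZZ_\ell)$. The group $I/I_L$ embeds in the automorphism group of the reduced curve. Thus $e\mid24$; moreover $e\mid12$ if $p=3$, and $e\leq2$ if $p\leq3$ and the reduction is ordinary. If $p\geq5$, then $I/I_L$ is cyclic of order $e=12/\gcd(12,\ord_\gp\Delta)\in\{1,2,3,4,6\}$.
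\item[(I2)] Suppose that the reduction is potentially multiplicative. Then $E/K_\gp$ is the twist of a Tate curve by a character $\epsilon$ with $\epsilon^2=1$, and $e\leq2$. For $\ell\neq p$, the group $(\epsilon\otimes\rho_\ell)(I)$ is pro-$\ell$ and unipotent, while $\epsilon\otimes\rho_p|_I\cong\mat{\chi_p}{*}{0}{1}$.
\item[(I3)] If the reduction over $L$ is ordinary or multiplicative, then $\rho_p|_{I_L}\cong\mat{\chi_p}{*}{0}{1}$.
\end{itemize}
In all cases $W_L$ acts trivially on $K^{(p)}$.

Suppose finally that the reduction over $L$ is supersingular, so that $E[p^n]$ lies in the formal group of $E/L$. The \emph{valuation} of a point $P\in E[p^n]$ is that of its formal parameter $T(P)$. Let $\eta$ be the valuation of the coefficient of $T^p$ in the series $[p](T)$. When $\eta<p/(p+1)$, one says that $E$ has a \emph{canonical subgroup} \cite{Lubin}. We use the following part of Smith's classification of the valuations of torsion points.

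\begin{theorem}[{\cite[\S4]{Smith}}]\label{thm:val}
If there is no canonical subgroup, then every point of exact order $p^n$ has valuation
\[\frac{1}{p^{2n-2}(p^2-1)}.\]
If there is a canonical subgroup, then some point of exact order $p^n$ has valuation
\[\frac{\eta}{p^{2n-1}(p-1)}.\]
\end{theorem}

\begin{corollary}\label{cor:tame}
Suppose that the reduction over $L$ is supersingular.
\begin{enumerate}[\upshape(a)]
\item If there is no canonical subgroup, then $W_L$ acts trivially on $E[p]$. If in addition $K=\QQ$ and $p\geq5$, then the image of $I_L$ in $\ol G_p$ is cyclic of order $(p^2-1)/e$ and contains $-1$.
\item If there is a canonical subgroup, $K=\QQ$, and $p\geq7$, then $p$ divides $|\ol G_p|$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), choose $\varpi$ with $\varpi^{p^2-1}=p$. The formal group law is $X+Y$ plus terms of higher degree. By Theorem \ref{thm:val}, the residue of $T(P)/\varpi$ therefore defines an injective homomorphism $E[p]\to\ol\FF_p$. On its image, $\sigma\in I_L$ acts as multiplication by the residue of $\sigma(\varpi)/\varpi$, which is a tame character. When $K=\QQ$ and $p\geq5$, this character has order $(p^2-1)/e$ on $I_L$, and the order is even because $24\mid p^2-1$.

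For (b), we have $\eta=a/e$ with $0<a<e\leq6$. The valuation $a/(ep(p-1))$ forces $p$ to divide $[L(E[p]):L]$.
\end{proof}

\section{Wild Ramification and Redundant Prime Powers}\label{sec:powers}

\subsection{Setup and First Bounds}

\begin{definition}
A prime power $p^k$, with $k\geq1$, is \emph{redundant} for $E$ if
\[K(E[p^k])\subseteq K^{(p)}(E[p^{k-1}]).\]
\end{definition}

If $K(E[n])\subseteq K(E[m])$, then every prime power dividing $n$ but not $m$ is redundant. Our task is thus to bound the redundant prime powers. Put
\[H_p=\rho_p\bigl(\Gal(\ol K/K^{(p)})\bigr).\]
This is a normal subgroup of the $p$-adic image. It consists of the matrices which, completed by the identity at all other primes, belong to the adelic image. By Galois theory,
\begin{equation}\label{eq:crit}
p^k\text{ is redundant}\iff H_p\cap\Gamma(p^{k-1})\subseteq\Gamma(p^k).
\end{equation}
In this section we fix $\gp$ above $p$ and write $R=\rho_p(W_L)$, a pro-$p$ subgroup of $H_p$. We put $p_0=p$ if $p$ is odd and $p_0=4$ if $p=2$. The next observation is standard; compare \cite{DLR} and \cite{Yvon}.

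\begin{lemma}\label{lem:power}
If $p^k$ is redundant and $p^k>p_0$, then $H_p\cap\Gamma(p_0)\subseteq\Gamma(p^k)$.
\end{lemma}

\begin{proof}
If $p^a\geq p_0$ and $g\in\Gamma(p^a)\smallsetminus\Gamma(p^{a+1})$, then $g^p\in\Gamma(p^{a+1})\smallsetminus\Gamma(p^{a+2})$ by the binomial theorem. So an element of $H_p\cap\Gamma(p_0)$ outside $\Gamma(p^k)$ has a power that violates \eqref{eq:crit}.
\end{proof}

\begin{proposition}\label{prop:vertK}
Let $p^k$ be redundant, with $k\geq2$. If $p\geq5$, then $p^{k-1}\leq d$. If $p\leq3$, then $p^k\leq384d$.
\end{proposition}

\begin{proof}
We may assume that $p^k>p_0$. The wild inertia group of $\QQ_p$ maps under $\chi_p$ onto the Sylow $p$-subgroup of $(\ZZ/p^k\ZZ)^\times$, which has order $p^{k-1}$. The index of $W_L$ in that wild inertia group is the $p$-part of $[L:\QQ_p^{\mathrm{ur}}]$. It is at most $24d$, and at most $d$ if $p\geq5$. It remains to bound the order of $\det R$ modulo $p^k$.

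Let $p\geq5$ and $g=1+X\in R$. As $g$ is unipotent modulo $p$, we have $X^2\equiv0\pmod p$, and so $g^p\equiv1+pX\pmod{p^2}$. Lemma \ref{lem:power} applied to $g^p$ gives $g\in\Gamma(p)$, and applied to $g$ it gives $g\in\Gamma(p^k)$. Thus $\det R$ is trivial modulo $p^k$, and $p^{k-1}\leq d$.

Let $p\leq3$. Every $g\in R$ has $g^{p_0}\in\Gamma(p_0)$, so $g^{p_0}\in\Gamma(p^k)$. Hence $\det R$ modulo $p^k$ is killed by $p_0$. Its order is at most $3$ if $p=3$ and at most $8$ if $p=2$. In both cases $p^k\leq16\cdot24d$.
\end{proof}

\subsection{The Sharp Bound over $\QQ$}

\begin{theorem}\label{thm:vertQ}
If $K=\QQ$ and $p^k$ is redundant with $k\geq2$, then $p^k\in\{4,8\}$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:vertK} gives $p\leq3$. By Lemma \ref{lem:power}, it suffices to refute the inclusions $H_3\cap\Gamma(3)\subseteq\Gamma(9)$ and $H_2\cap\Gamma(4)\subseteq\Gamma(16)$.

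Write $r_n$ for the order of $R$ modulo $p^n$, which is the $p$-part of $[L(E[p^n]):L]$. The value group of $L$ is $\frac1e\ZZ$. Hence, in the supersingular case,
\begin{equation}\label{eq:integral}
e\,r_n\,\nu\text{ is $p$-integral whenever a nonzero point of $E[p^n]$ has valuation }\nu.
\end{equation}

Suppose that $H_3\cap\Gamma(3)\subseteq\Gamma(9)$, so that $r_2=r_1\leq3$. If the reduction over $L$ is ordinary or multiplicative, then $e\leq2$, and $R$ contains a matrix $g=\mat4b01$ by (I3). If $3\mid b$, then $g\in\Gamma(3)\smallsetminus\Gamma(9)$. Otherwise $g^3=\mat{64}{21b}01$ lies in that set. Both are contradictions.

So the reduction is supersingular, and $e\mid12$. If there is no canonical subgroup, then $r_1=1$ by Corollary \ref{cor:tame}. But the points of order $9$ have valuation $1/72$, so $3\mid r_2$ by \eqref{eq:integral}. If there is a canonical subgroup, then $\eta=a/e$ with $0<a<3e/4\leq9$. Some point of order $9$ has valuation $a/(54e)$, so $9\mid r_2$. Each case contradicts $r_2=r_1\leq3$.

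Suppose now that $H_2\cap\Gamma(4)\subseteq\Gamma(16)$. If the reduction over $L$ is ordinary or multiplicative, then $\chi_2(W_L)$ has index at most $2$ in $\ZZ_2^\times$, so $R$ contains a matrix $g=\mat9b01$. The upper right entries of $g^2$ and $g^4$ are $10b$ and $820b$. According as $v(b)\geq2$, $v(b)=1$, or $v(b)=0$, the matrix $g$, $g^2$, or $g^4$ lies in $\Gamma(4)\smallsetminus\Gamma(16)$, a contradiction.

So the reduction is supersingular, and $e\mid24$. For $g=1+2X\in R\cap\Gamma(2)$, the square $g^2=1+4(X+X^2)$ lies in $\Gamma(4)$ and hence in $\Gamma(16)$. The reductions modulo $2$ of these matrices $X$ therefore form an additive group of idempotents in $M_2(\FF_2)$. Such idempotents commute, so they are simultaneously diagonalizable and number at most $4$. This gives
\[r_4=r_2\leq4r_1\leq8.\]
If there is no canonical subgroup, then $r_1=1$ and $r_4\leq4$. But the points of order $16$ have valuation $1/192$, so $8\mid r_4$. If there is a canonical subgroup, then $\eta=a/e$ with $0<a<2e/3\leq16$. Some point of order $16$ has valuation $a/(128e)$, so $16\mid r_4$. Again each case is contradictory.
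\end{proof}

\begin{example}\label{ex:sharp}
Both $8$ and $3$ can be redundant. For $8$ we use a construction from \cite[\S4.1]{MS}. The $4$-division field of $y^2=(x-x_1)(x-x_2)(x-x_3)$, with $x_a\in\QQ$, is generated by $i$ and the numbers $\sqrt{x_a-x_b}$. Thus $E_0\colon y^2=x(x-9)(x+16)$ has $\QQ(E_0[4])=\QQ(i)$. Its image modulo $8$ is generated by complex conjugation, which lies in $\Gamma(2)$, and by a subgroup of $\Gamma(4)/\Gamma(8)$, which is central in $\Gamma(2)/\Gamma(8)$. So this image has exponent $2$. Since $E_0$ has good reduction away from $30$, we get $\QQ(E_0[8])\subseteq\QQ(\zeta_{120})$. The quadratic twist by $2$,
\[E\colon y^2=x(x-18)(x+32),\]
has $\QQ(E[4])=\QQ(\zeta_8)$. Therefore $\QQ(E[8])\subseteq\QQ(\zeta_{120})\subseteq\QQ(E[60])$.

For $3$, take $E\colon y^2+y=x^3$. Its third division polynomial is $3x(x^3+1)$, and $\QQ(E[3])=\QQ(\zeta_3)$. This lies in $\QQ(E[2])$, the splitting field of $4x^3+1$.
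\end{example}

\section{Split Cartan Structures near a Cusp}\label{sec:cusp}

A redundant prime of potentially multiplicative reduction will lead us to the normalizer of a split Cartan subgroup. We treat that situation here with Mazur's formal immersion method \cite{Mazur}, written in terms of $p$-adic logarithms. The method was applied to split Cartan structures by Momose \cite{Momose}, and in the presence of an auxiliary isogeny by Lemos \cite{Lemos}. Its extension to points of higher degree is due to Kamienny \cite{Kam} and Merel \cite{Merel}.

Say that $f=\sum a_nq^n\in S_2(\Gamma_0(N),\QQ)$ \emph{has rank zero} if the differential $\omega_f=f\,dq/q$ is the pullback of an invariant differential along a homomorphism $J_0(N)\to A$ over $\QQ$ with $A(\QQ)$ finite. For such $f$ and for $x\in X_0(N)(\ol\QQ_p)$, put $\lambda_f(x)=\int_\infty^x\omega_f$, the integral being defined by the $p$-adic logarithm of $J_0(N)$. It has three properties.
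\begin{itemize}
\item[(F1)] If $\sum x_i$ is a divisor defined over $\QQ$, then $\sum\lambda_f(x_i)=0$. Indeed, $\sum(x_i-\infty)$ maps to a torsion point of $A$.
\item[(F2)] If $w$ is an Atkin--Lehner involution with $f|w=\pm f$, then $\lambda_f(wx)=\pm\lambda_f(x)$. This follows by change of variables, since $\lambda_f(w\infty)=0$ by (F1).
\item[(F3)] If $v(s)>0$ and $x=(\Tate(s),\mu_N)$, then $\lambda_f(x)=\sum a_ns^n/n$. Indeed, the standard model of $X_0(N)$ over $\ZZ_p$ is smooth along $\infty$, with formal parameter $q$. Its completion along $\infty$ maps to the formal group of the N\'eron model of $J_0(N)$, where the logarithm is given by formal integration.
\end{itemize}

\begin{lemma}\label{lem:lines}
Suppose that $p-1>2d$, that $\ol G_p$ permutes two distinct lines of $E[p]$, and that $E$ has potentially multiplicative reduction at $\gp\mid p$ with Tate parameter $q_E$. Under the Tate uniformization, the two lines are $\mu_p$ and $\langle s\rangle$, where $s\in K_\gp$ and $s^p=q_E$.
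\end{lemma}

\begin{proof}
By (I2), some element of $I$ acts on $E[p]$ with $\mu_p$ as an eigenline and with eigenvalues whose ratio has order at least $(p-1)/d>2$. Its trace is nonzero, so it stabilizes both lines, and they are its eigenlines. Thus one line is $\mu_p$, and the other is then stable under the decomposition group. The lines other than $\mu_p$ correspond bijectively and Galois equivariantly to the $p$-th roots of $q_E$.
\end{proof}

\begin{proposition}\label{prop:cuspQ}
Let $(p,r)$ be $(5,2)$, $(7,3)$, or $(7,5)$. Suppose that $E/\QQ$ has a rational subgroup of order $r$ and that $\ol G_p$ lies in the normalizer of a split Cartan subgroup. Then $E$ has potentially good reduction at $p$.
\end{proposition}

\begin{proof}
Put $N=rp^2$ and $w=w_{p^2}$. We first exhibit a form $f\in S_2(\Gamma_0(N),\ZZ)$ of rank zero with $a_1=1$ and $f|w=f$. There are elliptic curves of conductors $21$, $35$, and $50$, and all of them have rank zero \cite{Cremona}. For $N=50$, take the newform of the isogeny class 50b. It has $a_2=1$, so both $w_2$ and $w_{50}$ act on it by $-1$, and $w_{25}$ fixes it. For $p=7$, let $g$ be the rational newform of level $7r$ and take $f=g+g|w=g(z)\pm7g(7z)$.

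Assume that the reduction at $p$ is potentially multiplicative, and let $D$ be the subgroup of order $r$. Replacing $(E,D)$ by $(E/D,E[r]/D)$ if necessary, we may assume that $D=\mu_r$ in the Tate uniformization. By Lemma \ref{lem:lines}, the two lines permuted by $\ol G_p$ are $D_1=\mu_p$ and $D_2=\langle s\rangle$, with $s\in p\ZZ_p$.

Let $x\in X_0(N)$ correspond to the cyclic isogeny
\[E/D_2\longrightarrow E\longrightarrow E/(D_1+D),\]
whose first arrow is dual to the quotient map. Exchanging $D_1$ and $D_2$ replaces $x$ by $wx$, so the divisor $x+wx$ is defined over $\QQ$. Over $\ol\QQ_p$ we have $x=(\Tate(s),\mu_N)$. Now (F1)--(F3) give $2\sum a_ns^n/n=0$. This is impossible, because the term $s$ has smaller valuation than all the others.
\end{proof}

\begin{proposition}\label{prop:cuspK}
Let $p\geq65(2d)^6$, and suppose that $\ol G_p$ lies in the normalizer of a split Cartan subgroup. Then $E$ has potentially good reduction at some prime of $K$ above $p$.
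\end{proposition}

\begin{proof}
Let $\TT$ be the Hecke algebra of $S_2(\Gamma_0(p))$ and let $\mathbf e\in H_1(X_0(p),\QQ)$ be the winding element, that is, the class with the same periods as the modular symbol $\{0,\infty\}$. Let $\mathfrak a\subseteq\TT$ be its annihilator. We use two results from \cite[Th\'eor\`eme 1.5 and Proposition 1.7]{Parent}. First, as Merel deduced from the theorem of Kolyvagin and Logachev, $J_0(p)/\mathfrak aJ_0(p)$ has finitely many rational points. Second, for $p\geq65(2d)^6$, the symbols $T_i\{0,\infty\}$ with $1\leq i\leq2d$ are linearly independent in $H_1(X_0(p),\mathrm{cusps};\ZZ)\otimes F$ for every field $F$.

It follows that $T_1\mathbf e,\dots,T_d\mathbf e$ are independent in $\TT\mathbf e/p\TT\mathbf e$. We recall the argument, which is due to Oesterl\'e. Suppose that $\sum_{i\leq c}\alpha_iT_i\mathbf e\in p\TT\mathbf e$ with $c\leq d$ and $p\nmid\alpha_c$. The symbol $(T_2-3)\{0,\infty\}$ has no boundary, so it lies in $H_1(X_0(p),\ZZ)$ and equals $(T_2-3)\mathbf e$. Applying $T_2-3$ gives a relation modulo $p$ among the $T_i\{0,\infty\}$ with $i\leq2c$, in which $T_{2c}$ has coefficient $\alpha_c$. This is a contradiction.

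We can therefore choose linear maps $\phi_i\colon\TT/\mathfrak a\to\ZZ_{(p)}$ with $\phi_i(T_n)=\delta_{in}$ for $1\leq i,n\leq d$. The cusp forms
\[f_i=\sum_{n\geq1}\phi_i(T_n)q^n=q^i+O(q^{d+1})\in\ZZ_{(p)}[[q]]\]
are killed by $\mathfrak a$, so they have rank zero. They satisfy $f_i|w_p=-f_i$, since $1+w_p\in\mathfrak a$.

Assume that $E$ is potentially multiplicative at every prime above $p$, and let $D_1,D_2$ be the lines permuted by $\ol G_p$. For each of the $d$ embeddings $\iota\colon K\to\ol\QQ_p$, Lemma \ref{lem:lines} gives an element $s_\iota$ with $v(s_\iota)\geq1/d$. Under $\iota$, the $K$-rational divisor $(E,D_1)+(E,D_2)$ on $X_0(p)$ becomes
\[(\Tate(s_\iota^p),\mu_p)+w_p(\Tate(s_\iota),\mu_p).\]
Applying (F1)--(F3) to its trace to $\QQ$, we find that
\begin{equation}\label{eq:logs}
\sum_\iota\sum_{n\geq1}\frac{\phi_i(T_n)}{n}\bigl(s_\iota^{n}-s_\iota^{pn}\bigr)=0\qquad(1\leq i\leq d).
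\end{equation}

Let $s$ be one of the $s_\iota$ of least valuation. For $n>d$ we have $(n-d)/d>v(n)$, because $p>2d$. Hence $v(s_\iota^n/n)>d\,v(s)$ for all $n>d$, and likewise $v(s_\iota^{pn}/n)>d\,v(s)$ for all $n\geq1$. So \eqref{eq:logs} yields $v(\sum_\iota s_\iota^i)>d\,v(s)\geq i\,v(s)$ for $1\leq i\leq d$. The first $d$ power sums of the $d$ residues of $s_\iota/s$ in $\ol\FF_p$ therefore vanish. Since $p>d$, Newton's identities force all of these residues to be $0$. But one of them is $1$.
\end{proof}

\section{Redundant Primes}\label{sec:primes}

\subsection{Large Primes over Number Fields}

If $p$ is redundant, then $\ol G_p$ is a quotient of $\Gal(K^{(p)}/K)$, which is a subgroup of $\prod_{\ell\neq p}\GL_2(\ZZ_\ell)$. This restricts its structure.

\begin{lemma}\label{lem:sylow}
Let $p$ be odd, and let $Q$ be a finite quotient of a subgroup of $\prod_{\ell\neq p}\GL_2(\ZZ_\ell)$. If $g\in Q$ normalizes a subgroup $P\subseteq Q$ of order $p$, then $g^2$ centralizes $P$.
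\end{lemma}

\begin{proof}
Let $S$ be a Sylow pro-$p$ subgroup of the preimage of $P$; it maps onto $P$. By the Frattini argument, some element of $Pg$ has a lift $h$ that normalizes $S$. Each projection $S_\ell$ of $S$ is a finite $p$-group. As $p$ is odd, $S_\ell$ acts on $\ol\QQ_\ell^2$ as the sum of two characters, and conjugation by $h_\ell$ permutes these characters. Hence $h_\ell^2$ centralizes $S_\ell$ for every $\ell$, and $h^2$ centralizes $S$.
\end{proof}

\begin{corollary}\label{cor:split}
Suppose that $p$ is redundant and that some $g\in\ol G_p$ has eigenvalues in $\FF_p$ whose ratio has order $n\geq3$. Then $\ol G_p$ lies in the normalizer of a split Cartan subgroup, or else $n\leq5$ and $\ol G_p$ is exceptional.
\end{corollary}

\begin{proof}
If $p$ divides $|\ol G_p|$, then $\ol G_p$ stabilizes a line or contains $\SL_2(\FF_p)$. In either case it contains the unipotent group fixing an eigenline of $g$. Conjugation by $g$ has order $n$ on that group, contrary to Lemma \ref{lem:sylow}. So $p\nmid|\ol G_p|$, and Dickson's classification gives the result.
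\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $p^k$ be redundant. If $k\geq2$, then $p^k\leq\max(d^2,384d)<65(2d)^6$ by Proposition \ref{prop:vertK}. Suppose that $k=1$ and $p\geq65(2d)^6$. If $E$ had potentially good reduction at a prime above $p$, then $I_L$ would fix $\zeta_p\in K^{(p)}$, giving $p-1\leq6d$. So $E$ is potentially multiplicative at every prime above $p$. By (I2), Corollary \ref{cor:split} applies with $n\geq(p-1)/d>5$. This contradicts Proposition \ref{prop:cuspK}.
\end{proof}

\subsection{Potentially Multiplicative Reduction over $\QQ$}

For the rest of the paper $K=\QQ$. The next lemma will supply the isogeny required in Proposition \ref{prop:cuspQ}.

\begin{lemma}\label{lem:unip}
Let $(r,n)$ be $(2,4)$ or $(3,3)$. Let $\Gcal\subseteq\GL_2(\ZZ_r)$ be a subgroup containing an involution $c$ of determinant $-1$ and a unipotent element $u$, and let $U$ be the normal closure of $u$ in $\Gcal$. Suppose that $U$ has a continuous character $\psi$, invariant under conjugation by $\Gcal$, such that $\psi(u)$ has order $n$. Then $\Gcal$ is reducible modulo $r$.
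\end{lemma}

\begin{proof}
Assume that $\Gcal$ is irreducible modulo $r$.

Let $r=3$. Because of $c$, the reduction of $\Gcal$ is absolutely irreducible, and it is either a $2$-group or all of $\GL_2(\FF_3)$. In both cases it contains an absolutely irreducible $2$-group. This group acts semisimply on $\mathfrak{sl}_2(\FF_3)$ and, by Schur's lemma, fixes no nonzero vector. So the $\Gcal$-module $\mathfrak{sl}_2(\FF_3)$ has no trivial subquotient. For $i\geq1$ the quotient $(U\cap\Gamma(3^i))/(U\cap\Gamma(3^{i+1}))$ is a submodule of it, so descending induction on $i$ shows that $\psi$ is trivial on $U\cap\Gamma(3)$. Hence $u\not\equiv1\pmod3$, and $\Gcal$ maps onto $\GL_2(\FF_3)$. In that group $u$ is conjugate to $u^{-1}$. Thus $\psi(u)^2=1$, a contradiction.

Let $r=2$. Then $\Gcal$ contains an element $t$ of order $3$, and $t^2+t+1=0$. Choose a primitive vector $b$ fixed by $u$. We work in the basis $b,tb$, with the alternating form normalized by $\langle b,tb\rangle=1$. For a vector $w$, put $X_w(x)=\langle x,w\rangle w$, so that
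\[gX_wg^{-1}=(\det g)^{-1}X_{gw}.\]
Replacing $u$ by another generator of the procyclic group it generates, we may assume that $u=1+mX_b$ with $m$ a power of $2$. The conjugates $u_i=t^iut^{-i}$ are then $1+mX_i$, where
\[X_0=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\qquad X_1=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad X_2=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.\]

If $m=1$, then $U=\SL_2(\ZZ_2)$, which is transitive on primitive vectors. So $cuc^{-1}=1-X_{cb}$ is conjugate in $U$ to $u^{-1}$, and $\psi(u)^2=1$. If $m=2$, then $u_2u_1u_0=-1$, and $\psi(u)^6=1$. Both contradict $n=4$.

Suppose that $4\mid m$. The $X_i$ form a basis of $\mathfrak{sl}_2(\ZZ_2)$. By successive approximation, the $u_i$ generate $\SL_2(\ZZ_2)\cap\Gamma(m)$, which is therefore $U$, and the $u_i^4$ generate $U\cap\Gamma(4m)$. The map $1+mX\mapsto X$ identifies the quotient with $\mathfrak{sl}_2(\ZZ/4\ZZ)$. Hence $\psi$ defines a $\Gcal$-invariant linear form $\Psi\colon\mathfrak{sl}_2(\ZZ_2)\to\ZZ/4\ZZ$ with $\Psi(X_i)=1$ for all $i$. Let $w$ be a primitive vector fixed by $c$. As $X_w$ is congruent to some $X_i$ modulo $2$, the value $\Psi(X_w)$ is odd. But $cX_wc^{-1}=-X_w$ gives $2\Psi(X_w)=0$, a contradiction.
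\end{proof}

\begin{proposition}\label{prop:mult}
If $p\geq5$ and $E/\QQ$ has potentially multiplicative reduction at $p$, then $p$ is not redundant.
\end{proposition}

\begin{proof}
Suppose that $p$ is redundant. By (I2), Corollary \ref{cor:split} applies with $n=p-1$. So $\ol G_p$ lies in the normalizer of a split Cartan subgroup, unless $p=5$ and $\ol G_5$ is exceptional. As $j(E)$ is not integral, $E$ has no complex multiplication, and Theorem \ref{thm:known}(b) gives $p\in\{5,7\}$. Put $(r,n)=(2,4)$ if $p=5$, and $(r,n)=(3,3)$ if $p=7$.

Let $G=\Gal(\QQ^{(p)}/\QQ)\subseteq\prod_{\ell\neq p}\GL_2(\ZZ_\ell)$. Since $\zeta_p\in\QQ^{(p)}$, the cyclotomic character modulo $p$ is a character $\psi$ of $G$. If $-1\notin G$, extend it to $\pm G$ by $\psi(-1)=1$. Let $\sigma\in G$ be the image of a generator of a Sylow pro-$r$ subgroup of the inertia group at $p$. Then $\psi(\sigma)$ has order $n$. By (I2) we have $\sigma=\pm u$, where $u$ is unipotent at $r$ and trivial at all other primes, and the sign is $+$ if $r=3$. Thus $\psi(u)$ also has order $n$.

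The normal closure of $u$ in $\pm G$ lies in the factor $\GL_2(\ZZ_r)$. Apply Lemma \ref{lem:unip} to the projection of $\pm G$ to that factor, with $c$ a complex conjugation. It shows that $E$ has a rational subgroup of order $r$. By Proposition \ref{prop:cuspQ}, we must have $p=5$ with $\ol G_5$ exceptional.

In that case $E[2]$ is reducible, so the $2$-adic image is a pro-$2$ group. The elements of $G$ whose components away from $2$ are all $1$ or all $-1$ then form a normal pro-$2$ subgroup, and it contains $\sigma$. The image of $\sigma$ in $\PGL_2(\FF_5)$ has order $4$. But no normal $2$-subgroup of $A_4$, $S_4$, or $A_5$ has an element of order $4$.
\end{proof}

\subsection{Potentially Good Reduction over $\QQ$}

\begin{lemma}\label{lem:25}
Suppose that $p\geq5$ is redundant and that $E/\QQ$ has potentially good reduction at $p$. Then $p=5$, and $E$ has the following property.
\begin{itemize}
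\item[$(*)$] The reduction at $5$ is potentially good with $e_5=4$, and $E[\ell]$ is reducible for $\ell=5$ but for no other prime $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $I_L$ fixes $\zeta_p\in\QQ^{(p)}$, we have $(p-1)\mid e$. So $p\in\{5,7\}$ and $e=p-1$, and the cyclotomic character identifies $I/I_L$ with $\FF_p^\times$. By (I1), the involution in $I/I_L$ acts as $-1$ on all torsion of order prime to $p$. It is therefore central in $\Gal(\QQ^{(p)}/\QQ)$. Its image in the quotient $\ol G_p$ is a central involution of determinant $-1$, whose two eigenlines $D_1,D_2$ are Galois stable. This gives a rational cyclic isogeny $E/D_1\to E/D_2$ of degree $p^2$. If $E[\ell]$ were reducible for some $\ell\neq p$, there would also be one of degree $p^2\ell$. Now apply Theorem \ref{thm:known}(a).
\end{proof}

It remains to show that $(*)$ is incompatible with $\zeta_5\in\QQ^{(5)}$. We begin with the primes $\ell\geq7$. Write $\ol H_\ell$ for the reduction of $H_\ell$ modulo $\ell$, a normal subgroup of $\ol G_\ell$, and put $S_\ell=\ol G_\ell\cap\SL_2(\FF_\ell)$.

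\begin{lemma}\label{lem:ell}
Suppose that $E$ satisfies $(*)$. Let $\ell\geq7$ be a prime with $e_\ell\in\{1,3,4\}$. Then $\ol H_\ell$ contains $-1$ and every element of $[S_\ell,S_\ell]$ whose order is a power of $2$.
\end{lemma}

\begin{proof}
The curve $E$ has no complex multiplication. Otherwise the discriminant of its endomorphism ring would have a prime factor $r\neq5$, and the nilradical of that ring modulo $r$ would cut out a Galois stable line in $E[r]$. So Theorem \ref{thm:known}(b) is available. We will also use that a subgroup of $\SL_2(\FF_\ell)$ of even order contains $-1$.

If $\ell$ divides $|\ol G_\ell|$, then $\ol G_\ell=\GL_2(\FF_\ell)$. The group $\ol G_\ell/\ol H_\ell$ is a quotient of $\Gal(\QQ^{(\ell)}/\QQ)$, whereas $\PGL_2(\FF_\ell)$ is not, by Lemma \ref{lem:sylow}. So the normal subgroup $\ol H_\ell$ is not central, and it contains $\SL_2(\FF_\ell)$.

Assume from now on that $\ell\nmid|\ol G_\ell|$. If the reduction at $\ell$ were potentially multiplicative, then (I2) would give an element with eigenvalues in $\FF_\ell$ whose ratio has order $\ell-1\geq6$. Then $\ol G_\ell$ would lie in the normalizer of a split Cartan subgroup. Theorem \ref{thm:known}(b) excludes this for $\ell\geq11$, and Proposition \ref{prop:cuspQ} with $(p,r)=(7,5)$ excludes it for $\ell=7$.

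So the reduction at $\ell$ is potentially good, and $\ol H_\ell$ contains the image $Y$ of $I_L$. There are two possibilities. If the reduction is supersingular, Corollary \ref{cor:tame} shows that there is no canonical subgroup, and that $Y$ is cyclic of order $(\ell^2-1)/e_\ell>\ell-1$ and contains $-1$. If it is ordinary, (I3) shows that $Y$ is generated by an element with eigenvalues $a$ and $1$, where $a$ has order $(\ell-1)/\gcd(\ell-1,e_\ell)>1$. In both cases $Y$ contains a non-scalar matrix.

Suppose that $\ol G_\ell$ is exceptional. As the determinant is surjective, the projective image is the symmetric group on four letters, and $S_\ell$ maps into the alternating group. The projective image of $\ol H_\ell$ is normal and nontrivial, so it contains the normal four-group $V$. The same then holds for $[\ol H_\ell,\ol G_\ell]$, which is a subgroup of $\ol H_\ell\cap\SL_2(\FF_\ell)$. Hence $\ol H_\ell$ contains the full preimage of $V$ in $\SL_2(\FF_\ell)$, and this preimage contains $-1$ and $[S_\ell,S_\ell]$.

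Suppose finally that $\ol G_\ell$ normalizes a Cartan subgroup $C$. It is not contained in $C$, since it is irreducible and contains a complex conjugation. The group $[S_\ell,S_\ell]$ lies in the group of squares of $C\cap\SL_2(\FF_\ell)$, which has order $(\ell-1)/2$ or $(\ell+1)/2$ according as $C$ is split or not. Moreover,
\begin{equation}\label{eq:notinC}
\ol H_\ell\not\subseteq C\quad\Longrightarrow\quad[\ol G_\ell,\ol G_\ell]\subseteq\ol H_\ell,
\end{equation}
because $\ol G_\ell/\ol H_\ell$ is then a quotient of the abelian group $\ol G_\ell\cap C$.

In the supersingular case we know that $-1\in\ol H_\ell$, and by \eqref{eq:notinC} we may assume that $\ol H_\ell\subseteq C$. As $Y$ is cyclic of order greater than $\ell-1$, the group $C$ is nonsplit, and hence cyclic. The power of $2$ dividing $|Y|=(\ell^2-1)/e_\ell$ is at least the one dividing $(\ell+1)/2$. So $Y$ contains the required elements.

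In the ordinary case with $\ell\geq11$, the order of $a$ is at least $3$. Then $C$ is split, contrary to Theorem \ref{thm:known}(b). So $\ell=7$. An ordinary curve in characteristic $7$ has no automorphism of order $4$, so $e_7$ is odd and $Y$ contains an involution $y$ of determinant $-1$. If $y\in C$, then $C$ is split and $[S_7,S_7]$ has odd order. Also $y$ is conjugate to $-y$ in $\ol G_7$, so $-1\in\ol H_7$.

If $y\notin C$, then by \eqref{eq:notinC} it is enough to show that $[\ol G_7,\ol G_7]$ has even order. The projective image of $\ol G_7$ is dihedral, of order $2n$ say. The homomorphism $x\mapsto[y,x]$ on $\ol G_7\cap C$ has the scalars as its kernel, so $n$ divides the order of $[\ol G_7,\ol G_7]$. Since $e_5=4$, inertia at $5$ provides an element of $S_7$ with square $-1$. This element and $y$ give two involutions in the projective image, and they are not conjugate because $-1$ is not a square modulo $7$. Hence $n$ is even.
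\end{proof}

\begin{proposition}\label{prop:zeta5}
If $E/\QQ$ satisfies $(*)$, then $\zeta_5\notin\QQ^{(5)}$.
\end{proposition}

\begin{proof}
For a prime $\ell\geq7$, put $\ell^*=(-1)^{(\ell-1)/2}\ell$. The quadratic twist by $\ell^*$ preserves $(*)$. It also preserves the field $\QQ^{(5)}$, since $\sqrt{\ell^*}\in\QQ(\zeta_\ell)$ lies in that field for both curves. It changes $e_\ell=2$ to $1$ and $e_\ell=6$ to $3$, and it is unramified at all other primes. We may therefore assume that $e_\ell\in\{1,3,4\}$ for all $\ell\geq7$.

Suppose that $\zeta_5\in\QQ^{(5)}$. For odd $\ell$, the extensions $\QQ(E[\ell^k])/\QQ(E[\ell])$ are Galois of odd degree. So there is a finite set $\Sigma$ of primes $\ell\geq7$ such that $\zeta_5$ lies in the field $M$ generated by $E[2^\infty]$, $E[3]$, and the $E[\ell]$ with $\ell\in\Sigma$. Put
\[G=\Gal(M/\QQ)\subseteq\GL_2(\ZZ_2)\times\GL_2(\FF_3)\times\prod_{\ell\in\Sigma}\GL_2(\FF_\ell),\qquad G_0=\Gal(M/\QQ(\zeta_5)).\]
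By (I1), an inertia group at $5$ in $G$ is generated by an element $\tau$ with $\det\tau=1$ and $\tau^2=-1$. It maps onto $G/G_0\cong\ZZ/4\ZZ$, so $-1\notin G_0$.

We will show that $-1\in G_0$. The group $G_0$ contains $[G,G]$. For $\ell\in\Sigma\cup\{3\}$ it also contains $\ol H_\ell$, placed in the factor at $\ell$, because $\zeta_5\in\QQ(E[5])\subseteq\QQ^{(\ell)}$. Let $F$ be the field generated by the $\zeta_\ell$ with $\ell\in\Sigma$, and let $G'=\Gal(M/F)$. This normal subgroup of $G$ contains the inertia groups at $2$, $3$, and $5$. Let $B$ be its projection to $\GL_2(\ZZ_2)\times\GL_2(\FF_3)$, and let $B_2$ and $B_3$ be its projections to the two factors.

\smallskip
\emph{Step 1. The group $[B_2,B_2]$ consists of the elements of $B_2$ that have determinant $1$ and permute $E[2]\smallsetminus\{0\}$ evenly.}

Since $e_5=4$, the integer $\ord_5\Delta$ is odd, so $\tau$ is a transposition modulo $2$. As $E[2]$ is irreducible, $G$ maps onto $\GL_2(\FF_2)$. So does its normal subgroup $G'$, which contains $\tau$. Choose $t\in B_2$ of order $3$. By the Frattini argument there is $h\in B_2$ with $hth^{-1}=t^{-1}$. The centralizer of $t$ in $M_2(\ZZ_2)$ is $\Ocal=\ZZ_2[t]$, the ring of integers of the unramified quadratic extension of $\QQ_2$. On it the determinant is the norm, and $h$ acts as the nontrivial automorphism $z\mapsto\bar z$.

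Let $P=B_2\cap\Gamma(2)$, a pro-$2$ group. Inertia at $2$ shows that $\det B_2=\ZZ_2^\times$. Since $B_2$ is generated by $P$, $t$, and $\tau$, we get $\det P=\ZZ_2^\times$. As $t$ has odd order, $P=[P,t]\,Z$, where $Z=P\cap(1+2\Ocal)$ is the centralizer of $t$ in $P$. So the norm maps $Z$ onto $\ZZ_2^\times$, and $Z$ contains $\tau^2=-1$.

The group $1+2\Ocal\cong\{\pm1\}\times\ZZ_2^2$ has Frattini quotient of order $8$. The norm maps this quotient onto $\ZZ_2^\times/\ZZ_2^{\times2}$, which has order $4$, and the kernel is generated by $-1$. Hence $Z$ surjects onto the Frattini quotient, and $Z=1+2\Ocal$. Thus $\Ocal^\times\subseteq B_2$. By Hilbert's Theorem 90, every element of $\Ocal^\times$ of norm $1$ is a commutator $[h,z]=\bar z/z$ with $z\in\Ocal^\times$. Together with $[P,t]$, these elements generate the subgroup of determinant $1$ in $P\langle t\rangle$. This proves one inclusion, and the other is clear.

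\smallskip
\emph{Step 2. We have $[B,B]=[B_2,B_2]\times[B_3,B_3]$.}

By Step 1, the maximal abelian subextension of $F(E[2^\infty])/F$ is $F(\mu_{2^\infty},\sqrt\Delta)$. Its largest subfield unramified above $5$ is $F(\mu_{2^\infty})$, which is unramified above $3$. So $\sqrt{-3}\notin F(E[2^\infty])$. The normal subgroup $A=\{x:(1,x)\in B\}$ of $B_3$ therefore contains an element of determinant $-1$.

As $B_3$ also contains the element $\tau\in\SL_2(\FF_3)$ of order $4$, it is either $\GL_2(\FF_3)$, or semidihedral of order $16$, or dihedral or cyclic of order $8$. In the first case $A=B_3$, since the proper normal subgroups of $\GL_2(\FF_3)$ lie in $\SL_2(\FF_3)$. In the other cases $B_3$ is a $2$-group with at most two generators, and $A$ is not contained in its Frattini subgroup. So $B_3/A$ is always cyclic, and $[B_3,B_3]=[A,B_3]$. It follows that $1\times[B_3,B_3]\subseteq[B,B]$, which proves the claim.

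\smallskip
\emph{Step 3. Either $-1\in[B_3,B_3]$ or $-1\in\ol H_3$.}

The first alternative holds for the three non-abelian groups just listed. Suppose that $B_3$ is cyclic of order $8$. Inertia at $3$ has nontrivial determinant modulo $3$, so it maps onto $B_3$. By (I2), the reduction at $3$ is then potentially good. Since $e_3\mid12$, the image of $I_L$ in $B_3$ is nontrivial. It therefore contains $-1$, and it lies in $\ol H_3$.

\smallskip
We can now conclude. By Step 1, $-1\in[B_2,B_2]$. By Steps 2 and 3, there is a sign $\varepsilon$ with $(-1,\varepsilon)\in[B,B]$ and $-\varepsilon\in\ol H_3$. Lift $(-1,\varepsilon)$ to an element
\[g=(-1,\varepsilon,(g_\ell)_{\ell\in\Sigma})\in[G',G']\subseteq G_0.\]
The projection of $G'$ at $\ell\in\Sigma$ lies in $S_\ell$, so $g_\ell\in[S_\ell,S_\ell]$. Replacing $g$ by an odd power, we may assume that the order of each $g_\ell$ is a power of $2$. Lemma \ref{lem:ell} then gives $-g_\ell^{-1}\in\ol H_\ell$. Multiplying $g$ by these elements of $G_0$ and by $-\varepsilon\in\ol H_3$, we obtain $-1\in G_0$. This is the desired contradiction.
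\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
No prime $p\geq5$ is redundant. For potentially multiplicative reduction this is Proposition \ref{prop:mult}. For potentially good reduction it follows from Lemma \ref{lem:25} and Proposition \ref{prop:zeta5}, since $\zeta_5\in\QQ(E[5])$. By Theorem \ref{thm:vertQ}, the redundant prime powers are thus among $2$, $3$, $4$, and $8$. Hence every prime power dividing $n$ divides $m$ or $24$. Example \ref{ex:sharp} shows that any integer replacing $24$ must be divisible by $8$ and by $3$.
\end{proof}

\section{An Application to Invariant Factors of Reductions}\label{sec:application}

Our results provide Galois elements that move the $p$-power torsion and fix all torsion of order prime to $p$. This lets us impose the conditions defining $\Ccal_{E,j}$ one prime at a time. Here again is the statement to be proved.

\medskip
\noindent\textbf{Theorem \ref{thm:density}.} \emph{Let $E$ be an elliptic curve over $\QQ$ and let $j\geq1$. Then $\Ccal_{E,j}=0$ if and only if $\QQ(E[j])=\QQ(E[2j])$ or $\QQ(E[j])=\QQ(E[3j])$. The first equality requires $8\nmid j$ and the second requires $3\nmid j$. In particular, $\Ccal_{E,j}>0$ for every $E$ when $24\mid j$.}

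\begin{proof}
Let $G\subseteq\GL_2(\widehat\ZZ)$ be the adelic image, with its Haar probability measure. Let $G(n)$ be the subgroup of elements congruent to $1$ modulo $n$; its measure is $1/[\QQ(E[n]):\QQ]$. For a prime $p$, put $a_p=\ord_p(j)$ and $H_p'=H_p\cap\Gamma(p^{a_p})$, and let $h_p$ be the order of $H_p'$ modulo $p^{a_p+1}$. The product of the groups $H_p'$ is a subgroup of $G(j)$.

The open image theorems, with or without complex multiplication \cite[\S\S4.4--4.5]{Serre}, show that $h_p\geq(p-1)^2$ for all large $p$. For squarefree $k$ we have $[G(j):G(jk)]\geq\prod_{p\mid k}h_p$, so the series defining $\Ccal_{E,j}$ converges absolutely. By inclusion and exclusion, $\Ccal_{E,j}$ is the measure of
\[\Omega=G(j)\smallsetminus\bigcup_pG(pj).\]
If $G(j)$ equals $G(2j)$ or $G(3j)$, then $\Omega$ is empty.

Suppose instead that $G(2j)$ and $G(3j)$ have indices $b_2,b_3\geq2$ in $G(j)$. Their intersection has index at most $b_2b_3$. So the complement $\Omega'$ of their union in $G(j)$ has relative measure at least $(1-1/b_2)(1-1/b_3)\geq1/4$.

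The set $\Omega'$ is a union of cosets of $\prod_{p\geq5}H_p'$. On each coset, the components at the primes $p\geq5$ are independent, and the proportion of elements lying in $G(pj)$ is $0$ or $1/h_p$. Therefore
\[\Ccal_{E,j}\geq\frac{1}{4\,[\QQ(E[j]):\QQ]}\prod_{p\geq5}\Bigl(1-\frac1{h_p}\Bigr).\]
No power of a prime $p\geq5$ is redundant, so \eqref{eq:crit} gives $h_p\geq2$ for all such $p$. As $\sum1/h_p$ converges, the product is positive. The remaining assertions follow from Theorem \ref{thm:Q}.
\end{proof}

\begin{example}
For $j=1$ we recover Serre's criterion, since $\QQ(E[3])\neq\QQ$. For the curve $y^2=x(x-18)(x+32)$ of Example \ref{ex:sharp}, we have $\Ccal_{E,60}=0$ and $\Ccal_{E,120}>0$. For $y^2+y=x^3$ we have $\Ccal_{E,j}=0$ whenever $j$ is even and prime to $3$. So neither $12$ nor $8$ can replace $24$ in the last assertion of Theorem \ref{thm:density}. Under GRH, that assertion says that every multiple of $24$ is the first invariant factor of $E(\FF_\ell)$ for a positive proportion of primes $\ell$, for every elliptic curve $E/\QQ$.
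\end{example}

\end{document}
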